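\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\tB}{\widetilde{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Saturation in finite type]{Saturation of Newton polytopes in cluster algebras of finite type}
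\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the cluster algebras of finite type, with arbitrary frozen variables, in which all cluster monomials have saturated Newton polytopes in all seeds. The criterion is a lattice condition on a single extended exchange matrix. When it holds, every product of cluster variables is saturated, whether or not the factors lie in a common cluster. It holds for principal coefficients in every finite type, for boundary frozen variables in types $A$ and $D$, and for no frozen variables in types $A$, $D$ and $E$. We also give a cluster variable of rank $8$ with principal coefficients whose Newton polytope is not saturated, disproving a conjecture of Fei.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{CA1}, is built from a \emph{seed}, which consists of a \emph{cluster} of $n$ \emph{cluster variables}, some \emph{frozen variables}, and an integer matrix $\tB$ with $n$ columns, the \emph{extended exchange matrix}. Repeated mutation produces further seeds, and the algebra has \emph{finite type} if only finitely many arise. A product of cluster variables taken from one cluster is a \emph{cluster monomial}. By the Laurent phenomenon, any product of cluster variables is a Laurent polynomial in the variables of any seed.

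We ask when the monomials of this Laurent polynomial can be read off from its Newton polytope.

\begin{defn}
The \emph{support} of a Laurent polynomial $f$ in $m$ variables is the set of exponent vectors of its terms, and the \emph{Newton polytope} $N(f)$ is the convex hull of this set. We call $f$, or $N(f)$, \emph{saturated} if the support equals $N(f)\cap\zz^m$.
\end{defn}

Our starting point is a theorem of Mattoo and Sherman-Bennett \cite[Theorem 1.3]{MSB}. Using snake graphs, they proved that individual cluster variables are saturated in five cases: type $A$ with boundary frozen variables, principal coefficients or no frozen variables, and type $D$ with boundary frozen variables or principal coefficients. They were motivated in part by the following conjecture, which Fei proved for acyclic skew-symmetric seeds.

\begin{conj}[{\cite[Conjecture 5.3]{Fei}, as stated in \cite[Conjecture 1.2]{MSB}}]\label{conj:Fei}
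If a cluster algebra has principal coefficients at $\Sigma$, then the expansion in $\Sigma$ of each cluster variable is saturated.
\end{conj}

Li and Pan \cite[Theorem 4.4]{LP} later stated this conjecture as a theorem for all totally sign-skew-symmetric cluster algebras, together with its extension to cluster monomials; we return to their statement below. Saturation for principal coefficients does not by itself pass to other frozen variables. This is because the Newton polytope is then an image under $\tB$, which may have a kernel, or torsion in its cokernel; see \cite[Remark 5.3]{LLS} for an example in rank $3$. Outside finite type, Evans \cite{Ev} recently proved that the numerators of Markov polynomials are saturated as polynomials in the squares of the initial variables.

Our main result covers all finite types and all choices of frozen variables. A sublattice $L\subset\zz^m$ is \emph{primitive} if $\zz^m/L$ is torsion-free. We call an integer matrix \emph{unimodular} if every set of its columns spans a primitive sublattice. The columns need not be linearly independent.

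\begin{theorem}[Theorem \ref{thm:criterion}]\label{thm:main}
For a cluster algebra of finite type with any frozen variables, the following are equivalent.
\begin{enumerate}
\item Every product of cluster variables is saturated in every seed.
\item Every cluster monomial is saturated in every seed.
\item The extended exchange matrix of every seed is unimodular.
\item The extended exchange matrix of some Dynkin seed is unimodular.
\end{enumerate}
\end{theorem}

A Dynkin seed is one whose exchange matrix is an orientation of the Dynkin diagram, so (4) is easy to test. Testing it gives the following list, which contains the five cases of \cite{MSB}.

\begin{theorem}\label{thm:list}
Every product of cluster variables is saturated in every seed of the following cluster algebras:
\begin{enumerate}
\item any finite type with principal coefficients at some seed (Corollary \ref{cor:pc});
\item types $A$ and $D$ with boundary frozen variables, any subset of which may be set to $1$ (Corollary \ref{cor:bd});
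\item types $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, and $B_n$ for odd $n$, with no frozen variables (Corollary \ref{cor:nf}).
\end{enumerate}
In each remaining irreducible finite type, the conclusion fails when there are no frozen variables.
\end{theorem}

The finite type hypothesis cannot be dropped, even for principal coefficients. We show this using surfaces, where we also decide the two conjectures posed in \cite[Section 6]{MSB}.

\begin{theorem}\label{thm:surfaces}\leavevmode
\begin{enumerate}
\item Conjecture \ref{conj:Fei} is false for a torus with two boundary components (Theorem \ref{thm:counter}).
\item For a marked surface with boundary frozen variables, all cluster variables are saturated in all seeds if and only if the surface is a polygon with at most one puncture. This proves \cite[Conjecture 6.4]{MSB} (Theorem \ref{thm:onlyAD}).
\item The sphere with four punctures has saturated cluster variables with arbitrarily large snake graphs. This disproves \cite[Conjecture 6.5]{MSB} (Proposition \ref{prop:sphere}).
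\end{enumerate}
\end{theorem}

Part (1) contradicts \cite[Theorem 4.4(i)]{LP} when saturation has the meaning above, which is also how that theorem is read in \cite{MMSV}. The counterexample can be checked by hand. We have not located the step of \cite{LP} that is affected, and we use no result of that paper. Even in finite type, the saturation statement of \cite{LP} covers neither products of variables from different clusters nor matrices $\tB$ of rank less than $n$.

Our proof of Theorem \ref{thm:main} is uniform in the Dynkin type. We record a lattice point of a Newton polytope by its slack in each defining inequality, using the $u$-variables of Arkani-Hamed, He and Lam \cite{AHL}. We then realize this slack vector as the dimension vector of a functor on the cluster category, and use the functor to split the lattice point among the factors of a product. Mutation reduces the case of a single variable to the case of a product. The closest earlier result to the splitting step is the criterion of M\"ollenhoff and Reineke \cite{MR} for a representation of a Dynkin quiver to have a subrepresentation of a given dimension vector. Our construction of the functor is in the spirit of the work of Bongartz \cite{Bo} and Zwara \cite{Zw} on degenerations of modules, and of the usual inductive construction of points on Nakajima quiver varieties.

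Section 2 collects the results we quote. Section 3 describes Newton polytopes in terms of $u$-variables, and Section 4 proves the splitting property. Section 5 contains the proofs of Theorems \ref{thm:main} and \ref{thm:list}. Section 6 treats surfaces of infinite type.

\section{Background}

All cluster algebras in this paper are skew-symmetrizable and of geometric type. Frozen variables are not counted as cluster variables. We write $[a]_+=\max(a,0)$, coordinatewise for vectors.

\subsection{Expansion formulas}

A seed $\Sigma$ has cluster $x_1,\dots,x_n$, frozen variables $x_{n+1},\dots,x_m$, and an $m\times n$ matrix $\tB=(b_{ij})$ with columns $b_1,\dots,b_n$. The algebra has \emph{principal coefficients} at $\Sigma$ if the frozen rows form an $n\times n$ identity matrix. Mutation at $k$ replaces $x_k$ by
\[x_k'=\big(x^{[b_k]_+}+x^{[-b_k]_+}\big)/x_k.\]
It multiplies $\tB$ on both sides by matrices invertible over $\zz$ \cite[proof of Lemma 3.2]{BFZ}. So mutation preserves the rank of $\tB$ and the primitivity of $\tB\zz^n$. By \cite[Proposition 3.9]{CA4}, the monomials $\hat y_j=x^{b_j}$ mutate by
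\begin{equation}\label{eq:ymut}
\hat y_k'=\hat y_k^{-1},\qquad \hat y_j'=\hat y_j\,\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}\quad(j\ne k).
\end{equation}

\begin{theorem}[{\cite[Corollary 6.3]{CA4}, \cite{GHKK}}]\label{thm:sep}
For each seed $\Sigma$ and cluster variable $z$, there is $g\in\zz^m$ with $z=x^gF_z(\hat y_1,\dots,\hat y_n)$. The \emph{$F$-polynomial} $F_z=F_z^\Sigma$ has nonnegative integer coefficients and constant term $1$, and does not depend on the frozen rows of $\tB$.
\end{theorem}

One obtains $F_z^\Sigma$ by taking principal coefficients at $\Sigma$ and setting $x_1=\dots=x_n=1$.

\subsection{Finite type and the bipartite belt}

A seed is \emph{Dynkin} if the $n\times n$ matrix with diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$ is a Cartan matrix of finite type. An index $k\le n$ is a \emph{sink or source} if the nonzero entries in row $k$ have the same sign. Dynkin diagrams are forests, so mutations at sinks and sources turn any Dynkin seed into a \emph{bipartite} one. This is a Dynkin seed with signs $\varepsilon(j)=\pm1$, opposite at adjacent indices, such that $\varepsilon(j)b_{ij}\ge0$ for all $i,j\le n$.

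Mutating at all indices of one sign and negating $\varepsilon$ gives another bipartite seed. The seeds reached by repeating these steps form the \emph{bipartite belt}. In a belt seed put $V_j=\hat y_j^{\,\varepsilon(j)}$. By \eqref{eq:ymut}, one step along the belt fixes $V_j$ if $j$ is mutated, and otherwise replaces it by $V_j^{-1}\prod_{k\le n}(1+V_k)^{|b_{kj}|}$. This recurrence is the $Y$-system of \cite{FZY}. Let $\mcv$ be the set of all $V_j$ from all belt seeds.

\begin{theorem}\label{thm:finite}
Let $\mca$ have finite type, and let $\mcx$ be its set of cluster variables.
\begin{enumerate}
\item \cite{CA2} There is a Dynkin seed. The indexing of the cluster variables, the clusters and the mutations does not depend on the frozen rows.
\item \cite{CA2,CFZ} Any two seeds containing $z\in\mcx$ are joined by mutations that do not exchange $z$.
\item \cite[Proposition 11.1]{CA4} Every cluster variable occurs on the bipartite belt.
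\item \cite[Theorems 1.4 and 1.5]{FZY} Suppose $\tB$ has rank $n$. Then $|\mcv|=|\mcx|$. If $V_1,\dots,V_n$ come from one belt seed, then every other element of $\mcv$ has the form $G/(V_1^{a_1}\cdots V_n^{a_n})$, where $a_i\ge0$ and $G$ is a polynomial in the $V_i$ with positive coefficients and constant term $1$.
\end{enumerate}
\end{theorem}

For each $z\in\mcx$, choose a belt seed in which $z=x_j$ and $\varepsilon(j)=1$. This is possible because mutating at the indices of sign $-\varepsilon(j)$ keeps $x_j$ and changes its sign. Put $V_z=\hat y_j$, $\tau z=x_j'$ and $E_z=\prod_{i\le n}x_i^{b_{ij}}$. There are monomials $p_z,q_z$ in the frozen variables such that
\begin{equation}\label{eq:mesh}
z\cdot\tau z=p_zE_z+q_z,\qquad V_z=p_zE_z/q_z.
\end{equation}

\subsection{Cluster categories}

The relations \eqref{eq:mesh} are the meshes of the cluster category of a bipartite valued Dynkin quiver. Here the non-initial cluster variables correspond to the indecomposable representations, with denominator vectors corresponding to dimension vectors.

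\begin{theorem}[{\cite{BMRRT,Ke}; \cite[Theorem 3.6]{Zhu} for valued quivers}]\label{thm:cat}
There is a Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated category $\mcc$ over a field, with indecomposable objects indexed by $\mcx$, which has the following properties. The direct sum of any cluster is a cluster-tilting object; in particular $\Hom(z,z[1])=0$ for $z\in\mcx$. Moreover $\tau z=z[1]$, and
\[\tau z\to E_z\to z\to\tau z[1]\]
is an Auslander--Reiten triangle, where the monomial $E_z$ is read as a direct sum.
\end{theorem}

Dimensions are taken over the ground field. We write $[M:z]$ for the multiplicity of $z$ in $M$, and $[M]\in\zz^{\mcx}$ for the vector of multiplicities. Put $z^+=\tau^{-1}z$ and $d_z=\dim\End(z)/\rad\End(z)$. Since $\End(z)$ is local, every finite-dimensional $\End(z)$-module has dimension divisible by $d_z$. Radical maps into $z$ factor through $E_z\to z$, and radical maps out of $z$ factor through $z\to E_{z^+}$. We also have
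\begin{equation}\label{eq:irr}
d_w\,[E_{z^+}:w]=d_z\,[E_w:z],
\end{equation}
as both sides are the dimension of the space of irreducible maps from $z$ to $w$.

Let $T$ be a cluster-tilting object and $\Lambda=\End(T)$. The functor $H=\Hom(T,-)$ induces an equivalence from $\mcc$, modulo the maps factoring through $\add T[1]$, to the finite-dimensional $\Lambda$-modules \cite{BMR}. Every object $Z$ lies in a triangle
\begin{equation}\label{eq:pres}
T^1_Z\to T^0_Z\to Z\to T^1_Z[1],\qquad T^0_Z,T^1_Z\in\add T,
\end{equation}
and the \emph{index} $[T^0_Z]-[T^1_Z]$ depends only on $Z$. The index is additive on each triangle $A\to B\to C\to A[1]$ for which $HB\to HC$ is surjective \cite[Proposition 2.2]{Pa}. This holds over any field. Indeed, lifting $T^0_C\to C$ to $B$ gives a map $T_A^0\oplus T_C^0\to B$ whose cocone is an extension of $T^1_C$ by $T^1_A$, and such an extension splits.

\section{Newton polytopes and $u$-variables}\label{sec:u}

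In this section $\mca$ has finite type and principal coefficients at some seed. The results here are essentially known: see \cite{AHL} for $u$-variables, \cite{GGS} for their relation to bounded ratios of cluster variables, and \cite{ABHY,PPPP} for the polytopes. We prove them in the form we need.

In every seed $\tB$ has rank $n$, so the $\hat y_j$ are algebraically independent. For this algebra we denote them by $y_1,\dots,y_n$. By \eqref{eq:ymut}, the field $\qq(y)$ does not depend on the seed. Neither does the notion of a \emph{positive point}, that is, an assignment of positive real values to $y_1,\dots,y_n$.

\begin{defn}
Let $\Gamma$ be the group of Laurent monomials in all the cluster variables and frozen variables that lie in $\qq(y)$. For $z\in\mcx$, let
\[u_z=\frac{V_z}{1+V_z}=\frac{p_zE_z}{z\cdot\tau z}\in\Gamma.\]
For $s\in\zz^{\mcx}$, let
\[u^{-s}=\prod_{z}u_z^{-s_z},\qquad \partial s=\sum_z s_z\big([\tau z]-[E_z]+[z]\big)\in\zz^{\mcx}.\]
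If $z=x_k$ in some seed, let $\nu_z$ be the $y_k$-adic valuation on $\qq(y)$ for that seed.
\end{defn}

A mutation at $j\ne k$ preserves the subfield $\qq(y_i:i\ne k)$ and multiplies $y_k$ by an element of it. So $\nu_z$ is well defined, by Theorem \ref{thm:finite}(2).

\begin{lemma}\label{lem:basis}
Each $f\in\Gamma$ equals $u^{-s}$ for a unique $s\in\zz^{\mcx}$, given by $s_z=-\nu_z(f)$. The expression of $f$ as a Laurent monomial in the cluster variables and frozen variables is unique, and the exponent of $z$ in it is $(\partial s)_z$. For each seed $\Sigma$ there is $e\in\zz^n$ with
\begin{equation}\label{eq:uF}
u^{-s}=y^{-e}\prod_{z\notin\Sigma}F_z(y)^{(\partial s)_z}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:finite}(4) to the belt seed chosen for $z$. It gives $\nu_z(V_z)=1$, and $\nu_z(V)\le0$ for every other $V\in\mcv$. In the latter case $\nu_z(V/(1+V))=0$, because $V$ has positive coefficients.

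Every $V\in\mcv$ occurs as $V_j$ in a belt seed with $\varepsilon(j)=1$, after one step along the belt if necessary. Then $\nu_{x_j}(V)=1$, so $V=V_{x_j}$. Thus $z\mapsto V_z$ is surjective, and it is bijective because $|\mcv|=|\mcx|$. It follows that $\nu_z(u_w)=\delta_{zw}$, so $(\nu_z)_z:\Gamma\to\zz^{\mcx}$ is surjective.

Fix $\Sigma$. By Theorem \ref{thm:sep}, each element of $\Gamma$ has the form $x^a\prod_{z\notin\Sigma}F_z(y)^{c_z}$, where $c_z$ is the exponent of $z$. Here $x^a\in\qq(y)$. Clearing denominators and comparing terms shows that $x^a$ is a Laurent monomial in $y$. Hence $\Gamma$ is generated by the $|\mcx|$ elements $y_1,\dots,y_n$ and $F_z(y)$, $z\notin\Sigma$. As $\Gamma$ surjects onto $\zz^{\mcx}$, these elements form a basis and $(\nu_z)_z$ is an isomorphism. This proves the first claim.

It also shows that $f$ determines $c_z$ for $z\notin\Sigma$. The other exponents are then determined, since the variables of $\Sigma$ are algebraically independent. The remaining claims follow from the definition of $u_z$.
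\end{proof}

For a fixed seed $\Sigma$, put $w_z=(\nu_z(y_1),\dots,\nu_z(y_n))\in\zz^n$.

\begin{lemma}\label{lem:ineq}
Let $F$ be a product of $F$-polynomials with respect to $\Sigma$. If $e\in\zz^n$ and $y^{-e}F=u^{-s}$, then $e\in N(F)$ if and only if $s\ge0$. Consequently
\[N(F)=\{e\in\rr^n:\langle w_z,e\rangle\ge\nu_z(F)\text{ for all }z\in\mcx\}.\]
\end{lemma}
\begin{proof}
The Laurent polynomial $f=y^{-e}F$ has positive integer coefficients. If $0\in N(f)$, then at each positive point some monomial of $f$ is at least $1$, so $f\ge1$. In a seed with $z=x_k$, let $y_k\to0$ with the other coordinates fixed, positive and generic. This shows $\nu_z(f)\le0$, that is, $s_z\ge0$.

Conversely, if $s\ge0$, then $f\ge1$ at all positive points because $0<u_z<1$ there. If $0$ were not in $N(f)$, some $w$ would pair positively with every point of $N(f)$, and $f(t^{w_1},\dots,t^{w_n})$ would tend to $0$ as $t\to0^+$.

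Since $s_z=\langle w_z,e\rangle-\nu_z(F)$, the two sides of the display have the same lattice points. Applying this to the powers of $F$ shows that they have the same rational points. Both are rational polyhedra, so they are equal.
\end{proof}

We call $s$ the \emph{slack vector} of the lattice point $e$.

\section{Splitting slack vectors}

We now work in $\mcc$. A function on $\mcx$ extends additively to all objects and linearly to $\zz^{\mcx}$. If $\varphi(z)=d_zs_z$ for some $s\in\qq^{\mcx}$, then \eqref{eq:irr} and $d_{z^+}=d_z$ give
\begin{equation}\label{eq:euler}
\varphi(z)-\varphi(E_{z^+})+\varphi(z^+)=d_z(\partial s)_z.
\end{equation}

\begin{lemma}\label{lem:positive}
Let $s\in\zz_{\ge0}^{\mcx}$ be nonzero.
\begin{enumerate}
\item There is $z\in\mcx$ with $s_z>0$ and $(\partial s)_z>0$.
\item At least two coordinates of $\partial s$ are positive.
\end{enumerate}
\end{lemma}
\begin{proof}
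(1) Let $I=\{z:s_z>0\}$ and fix $v\in I$. Let $G(Z)$ be the quotient of $\Hom(v,Z)$ by the maps that factor through an object with no summand in $I$. Put $h=\dim G$, so that $h$ vanishes on $\mcx\setminus I$.

For $z\in I$, we claim that $G(\tau z)\to G(E_z)\to G(z)$ is exact in the middle. Write $\pi$ for the map $E_z\to z$. Suppose that $\phi:v\to E_z$ satisfies $\pi\phi=\beta\alpha$, where $\beta:Y\to z$ and $Y$ has no summand in $I$. Then $\beta$ is radical, so $\beta=\pi\beta'$. Thus $\phi-\beta'\alpha$ factors through $\tau z\to E_z$, and it equals $\phi$ in $G(E_z)$. This proves the claim.

Therefore $h(\tau z)-h(E_z)+h(z)\ge0$ for $z\in I$. The inequality is strict for $z=v$, since the identity of $v$ is not radical and so is not in the image of $G(E_v)$. Summing with weights $s_z$ gives $h(\partial s)>0$. Hence some $z$ has $h(z)>0$ and $(\partial s)_z>0$, and this $z$ lies in $I$.

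(2) Take $z$ as in (1), and now put $h(Z)=\dim\Hom(z,Z[1])$. The long exact sequence gives $h(\tau w)-h(E_w)+h(w)\ge0$ for all $w$. The inequality is strict for $w=z$, because the connecting map $z\to\tau z[1]$ is a nonzero element of the kernel of $\Hom(z,\tau z[1])\to\Hom(z,E_z[1])$. So $h(\partial s)>0$. Since $h\ge0$ and $h(z)=0$, some $w\ne z$ has $(\partial s)_w>0$.
\end{proof}

Part (1) lets us build a quotient of a representable functor one composition factor at a time.

\begin{lemma}\label{lem:functor}
Let $s\in\zz_{\ge0}^{\mcx}$, and let $M$ be an object with $[M]\ge\partial s$ coordinatewise. Then $\Hom(-,M)$ has a subfunctor $U$ such that $\dim\Hom(z,M)/U(z)=d_zs_z$ for all $z\in\mcx$.
\end{lemma}
\begin{proof}
Write $P=\Hom(-,M)$. For each subfunctor $U$ there is $t\in\zz_{\ge0}^{\mcx}$ with $\dim(P/U)(z)=d_zt_z$. Choose $U$ so that $t\le s$ and $\sum t_z$ is as large as possible. Suppose $t\ne s$. Lemma \ref{lem:positive}(1), applied to $s-t$, gives $z$ with
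\begin{equation}\label{eq:room}
t_z<s_z,\qquad(\partial t)_z<(\partial s)_z\le[M:z].
\end{equation}

For a contravariant functor $G$, consider the complex $G(z^+)\to G(E_{z^+})\to G(z)$ in degrees $2,1,0$, and let $h_i(G)$ be the dimension of its homology in degree $i$. We have $h_1(P)=0$ and $h_0(P)=\dim\Hom(z,M)/\rad(z,M)=d_z[M:z]$. If $h_0(U)=0$, the long exact homology sequence gives $h_1(P/U)=0$ and $h_0(P/U)=h_0(P)$. Then \eqref{eq:euler} gives
\[d_z(\partial t)_z=h_0(P/U)+h_2(P/U)\ge d_z[M:z],\]
contrary to \eqref{eq:room}.

So the image of $U(E_{z^+})$ in $U(z)$ is a proper subspace. It is the sum of the images of $U(\phi)$ over all radical maps $\phi$ out of $z$, and hence is an $\End(z)$-submodule. Choose a maximal submodule $U'(z)\subset U(z)$ containing it, and put $U'(w)=U(w)$ for $w\in\mcx\setminus\{z\}$. All maps from $z$ to such $w$ are radical, so $U'$ is a subfunctor. Passing from $U$ to $U'$ raises $t_z$ by one and changes no other coordinate. This contradicts the choice of $U$.
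\end{proof}

Fix a cluster $X$, viewed also as an object. Put $T=X[-1]$, $\Lambda=\End(T)$ and $H=\Hom(T,-)$, so that $HX=0$. Let $T_1,\dots,T_n$ be the indecomposable summands of $T$. For a $\Lambda$-module $L$, write $L(i)=\Hom_\Lambda(HT_i,L)$.

\begin{lemma}\label{lem:submodule}\leavevmode
\begin{enumerate}
\item Let $M$ have no summand in $X$, and let $L\subset HM$ be a submodule. Then there is $s\in\zz_{\ge0}^{\mcx}$ with
\[(\partial s)_z=[M:z]\quad(z\notin X),\qquad d_{T_i}s_{T_i}=\dim(HM/L)(i)\quad(1\le i\le n).\]
\item A vector $s\in\qq^{\mcx}$ is determined by the numbers $(\partial s)_z$ for $z\notin X$ and $s_{T_1},\dots,s_{T_n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the notation of \eqref{eq:pres}, put
\begin{align*}
\lambda_L(Z)&=\dim\Hom_\Lambda(HT^0_Z,L)-\dim\Hom_\Lambda(HT^1_Z,L),\\
\varphi(Z)&=\dim\Hom_\Lambda(HZ,HM)-\lambda_L(Z),
\end{align*}
and $s_z=\varphi(z)/d_z$. Then $\varphi(T_i)=\dim(HM/L)(i)$.

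Let $z\notin X$. Then $z^+$ is not a summand of $T$, so $Hz\to HE_{z^+}\to Hz^+\to0$ is exact. Additivity of the index gives
\begin{equation}\label{eq:lambda}
\lambda_L(z)-\lambda_L(E_{z^+})+\lambda_L(z^+)=0.
\end{equation}
By left exactness of $\Hom_\Lambda(-,HM)$, the left side of \eqref{eq:euler} is therefore the dimension of the cokernel of $\Hom_\Lambda(HE_{z^+},HM)\to\Hom_\Lambda(Hz,HM)$. Maps out of $z$ that factor through $\add X$ are radical, so this cokernel is $\Hom(z,M)/\rad(z,M)$. Thus $(\partial s)_z=[M:z]$.

It remains to show that $s_z\in\zz_{\ge0}$ for every $z\in\mcx$. Let $Q$ be the cokernel of the map $\Hom_\Lambda(HT^0_z,L)\to\Hom_\Lambda(HT^1_z,L)$. The kernel of this map is $\Hom_\Lambda(Hz,L)$, so
\[\varphi(z)=\dim\big(\Hom_\Lambda(Hz,HM)/\Hom_\Lambda(Hz,L)\big)+\dim Q\ge0.\]
The first space is an $\End(z)$-module. To see that $Q$ is one too, choose $Y$ with $HY\cong L$. By \eqref{eq:pres}, $Q$ is isomorphic to the image of $\Hom(T^1_z,Y)\to\Hom(z[-1],Y)$. Since $\Hom(T^0_z[-1],T)=0$, this image consists of all maps $z[-1]\to Y$ that factor through $\add T$. These form a module over $\End(z[-1])\cong\End(z)$. Hence $d_z$ divides $\varphi(z)$.

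(2) The linear map $s\mapsto\big(((\partial s)_z)_{z\notin X},(s_{T_i})_i\big)$ goes between spaces of the same dimension, so it is enough to show that it is surjective. Equation \eqref{eq:lambda} holds for every $\Lambda$-module $L$. Taking $L$ simple and $s_z=\lambda_L(z)/d_z$, we see that the image contains every vector whose first block is zero. By (1), applied to an indecomposable $M$, every unit vector occurs as a first block.
\end{proof}

\begin{proposition}\label{prop:split}
Let $s\in\zz_{\ge0}^{\mcx}$, and suppose that $\partial s$ agrees outside the cluster $X$ with $[z_1]+\dots+[z_r]$, where $r\ge1$ and the $z_j\notin X$ need not be distinct. Then $s=s^1+\dots+s^r$, where $s^j\in\zz_{\ge0}^{\mcx}$ and $\partial s^j$ agrees outside $X$ with $[z_j]$.
\end{proposition}
\begin{proof}
Let $M=z_1\oplus\dots\oplus z_r$. For large $\ell$, Lemma \ref{lem:functor} applies to $M\oplus X^{\ell}$ and gives a subfunctor $U$. Since $HX=0$, the space $L=U(T)$ is a submodule of $HM$, and $\dim(HM/L)(i)=d_{T_i}s_{T_i}$.

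Let $L_j$ be the projection of $L\cap(Hz_1\oplus\dots\oplus Hz_j)$ to $Hz_j$. The $L_j$ are the successive quotients of a filtration of $L$, so
\[\dim(HM/L)(i)=\sum_j\dim(Hz_j/L_j)(i).\]
Let $s^j$ be the vector that Lemma \ref{lem:submodule}(1) attaches to $L_j\subset Hz_j$. Then $s=\sum_js^j$ by Lemma \ref{lem:submodule}(2).
\end{proof}

\section{Finite type Newton polytopes}

\subsection{Principal coefficients}

We keep the notation of Section \ref{sec:u}.

\begin{theorem}\label{thm:F}
In finite type, every product of $F$-polynomials with respect to a common seed is saturated.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:basis} and \ref{lem:ineq}, it is enough to prove the following claim.

\smallskip
\noindent\emph{If $s\in\zz_{\ge0}^{\mcx}$ and $(\partial s)_z\ge0$ for all $z\notin\Sigma$, then the expansion of $u^{-s}$ in $\Sigma$ has positive constant term.}
\smallskip

By \eqref{eq:uF}, this expansion is a Laurent polynomial with nonnegative coefficients. Its constant term is the same in the variables $y$ as in the variables $x$, since $\tB$ has rank $n$. We use induction on $|s|=\sum s_z$, for all seeds at once. Put $r=\sum_{z\notin\Sigma}(\partial s)_z$.

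If $r=0$, then $u^{-s}=y^{-e}$, and $e=0$ by Lemma \ref{lem:ineq}. This includes the base case $s=0$.

If $r\ge2$, write $s=s^1+\dots+s^r$ as in Proposition \ref{prop:split}. Each $s^j$ is nonzero because $\partial s^j\ne0$, so $|s^j|<|s|$. By induction, each $u^{-s^j}$ has positive constant term in $\Sigma$. Their coefficients are nonnegative, so the product $u^{-s}$ has positive constant term too.

Finally let $r=1$. Then $u^{-s}=z\,x^a$ for some $z\notin\Sigma$ and $a\in\zz^m$, and $\partial s=[z]+\sum_{k\le n}a_k[x_k]$. By Lemma \ref{lem:positive}(2), there is $k\le n$ with $a_k>0$. If $z=x_k'$, then $u^{-s}=y^{-e}(1+y_k)$ with $e\in N(1+y_k)$, and the claim is clear.

Otherwise let $\Sigma'$ be the mutation of $\Sigma$ at $k$. Outside $\Sigma'$, the vector $\partial s$ agrees with $[z]+a_k[x_k]$. So $(s,\Sigma')$ falls under the case $r\ge2$, which we have already proved for this value of $|s|$. It remains to compare constant terms. Write $u^{-s}=\sum_if_ix_k^i$, where the $f_i$ are Laurent polynomials in the other variables of $\Sigma$. The binomial $\beta=x_kx_k'$ involves only those variables, and $u^{-s}=\sum_if_i\beta^i(x_k')^{-i}$. In both seeds, then, the constant term of $u^{-s}$ is that of $f_0$.
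\end{proof}

\begin{remark}
If $F$ and $F'$ are two such products, it follows that every lattice point of $N(F)+N(F')$ is the sum of a lattice point of $N(F)$ and a lattice point of $N(F')$. In particular, these polytopes have the integer decomposition property.
\end{remark}

\subsection{Arbitrary frozen variables}

Now let $\mca$ be of finite type with any frozen variables, and fix a seed $\Sigma$ with matrix $\tB$. The symbols $y_j$, $\nu_z$ and $w_z$ still refer to the version of $\mca$ with principal coefficients, while $\hat y_j$ refers to $\mca$ itself. By Theorems \ref{thm:sep} and \ref{thm:F}, a product of cluster variables $f=x^gF(\hat y)$ satisfies
\begin{equation}\label{eq:image}
\operatorname{supp}f=g+\tB\big(N(F)\cap\zz^n\big),\qquad N(f)=g+\tB\,N(F).
\end{equation}
So we need to find lattice points in the fibers of $\tB$ on $N(F)$. Let $K=\ker\tB\cap\zz^n$.

\begin{lemma}\label{lem:kernel}
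Let $\Sigma'$ be a seed with cluster $z_1,\dots,z_n$ and matrix $\tB'$.
\begin{enumerate}
\item The map $\kappa\mapsto(\langle w_{z_j},\kappa\rangle)_j$ is an isomorphism from $K$ to $K'=\ker\tB'\cap\zz^n$.
\item If $\Sigma'$ is Dynkin, then for each $z\in\mcx$ the restriction of $\langle w_z,\cdot\rangle$ to $K$ equals $\pm\langle w_{z_j},\cdot\rangle$ for some $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) First let $\Sigma'$ be the mutation of $\Sigma$ at $k$. For $\kappa\in K$ put
\begin{equation}\label{eq:kappa}
\kappa'_k=-\kappa_k+\sum_j[b_{kj}]_+\kappa_j,\qquad\kappa'_j=\kappa_j\quad(j\ne k).
\end{equation}
Since $\sum_jb_{kj}\kappa_j=0$, equation \eqref{eq:ymut} gives $(y')^{\kappa'}=y^\kappa$. In the same way $(\hat y')^{\kappa'}=\hat y^\kappa=1$, so $\kappa'\in K'$. Thus the group $\{y^\kappa:\kappa\in K\}$ is contained in $\{(y')^{\kappa'}:\kappa'\in K'\}$, and by symmetry the two are equal. It follows that they are equal for every seed $\Sigma'$. Applying $\nu_{z_j}$ to $y^\kappa=(y')^{\kappa'}$ gives $\kappa'_j=\langle w_{z_j},\kappa\rangle$.

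(2) If $k$ is a sink or source of a seed, the sum in \eqref{eq:kappa} for that seed either has only zero terms or equals $\sum_jb_{kj}\kappa_j=0$. So the functionals of the two exchanged variables are negatives of each other on $K$. By Theorem \ref{thm:finite}(3), every cluster variable is reached from $\Sigma'$ by mutations at sinks and sources.
\end{proof}

\begin{theorem}\label{thm:criterion}
The four conditions of Theorem \ref{thm:main} are equivalent.
\end{theorem}
\begin{proof}
The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(4) are immediate.

(4)$\Rightarrow$(1). Let $\Sigma'$ be a Dynkin seed whose matrix $\tB'$, with columns $b_j'$, is unimodular. Let $\Sigma$ be any seed, let $f$ be as in \eqref{eq:image}, and let $g+a$ be a lattice point of $N(f)$. The lattice $\tB'\zz^n$ is primitive, and hence so is $\tB\zz^n$. Therefore $a=\tB e$ for some $e\in\zz^n$. The set
\[R=\{\kappa\in K\otimes\rr:e+\kappa\in N(F)\}\]
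is a nonempty polytope. We show by the standard Hoffman--Kruskal argument that its vertices lie in $K$.

By Lemma \ref{lem:ineq}, $R$ is defined by the inequalities $\langle w_z,\kappa\rangle\ge\nu_z(F)-\langle w_z,e\rangle$. Identify $K$ with $K'$ using Lemma \ref{lem:kernel}. Each inequality then takes the form $\pm\kappa'_j\ge c$ with $c\in\zz$. Let $\kappa'$ be a vertex of $R$, and let $J=\{j:\kappa'_j\notin\zz\}$. The columns $b'_j$ for $j\in J$ are linearly independent. Indeed, a dependence would be a nonzero vector of $K'\otimes\rr$ supported on $J$, and we could move $\kappa'$ slightly in both directions along it without leaving $R$. Moreover
\[\sum_{j\in J}\kappa'_jb'_j=-\sum_{j\notin J}\kappa'_jb'_j\in\zz^m.\]
Unimodularity now forces $\kappa'_j\in\zz$ for $j\in J$, so $J$ is empty. Thus $R$ contains some $\kappa\in K$. Then $e+\kappa\in N(F)\cap\zz^n$, and $g+a$ is in the support of $f$ by \eqref{eq:image}.

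(2)$\Rightarrow$(3). Suppose the matrix of $\Sigma$ is not unimodular. Take a set of columns spanning a non-primitive lattice. A maximal independent subset of it, say $b_1,\dots,b_l$, also spans a non-primitive lattice $L$. Mutate at $1,\dots,l$ in turn, and let $z_1,\dots,z_l$ be the new variables. They lie in a common cluster.

With principal coefficients at $\Sigma$, the $i$th frozen row remains the $i$th unit vector until we mutate at $i$. So the $i$th frozen variable does not appear before that mutation, and then appears in exactly one term of the exchange relation. Hence $F_{z_i}$ involves $y_i$ but none of $y_{i+1},\dots,y_n$. It also has constant term $1$. So the Newton polytope $P$ of $F_{z_1}\cdots F_{z_l}$ is full-dimensional in $\rr^l$.

The support of $(z_1\cdots z_l)^t$ lies in $tg+L$ for some $g\in\zz^m$, and its Newton polytope is $tg+t\tB P$. For large $t$, the polytope $t\tB P$ contains a translate of a fundamental domain of $L$. It then contains a point of $\zz^m\setminus L$, so this cluster monomial is not saturated.
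\end{proof}

\begin{cor}\label{cor:pc}
Suppose $\mca$ has finite type and, in some seed, the columns of $\tB$ are part of a basis of $\zz^m$. Then every product of cluster variables is saturated in every seed. This applies in particular to principal coefficients.
\end{cor}
\begin{proof}
The hypothesis says that $\tB$ has rank $n$ and that $\tB\zz^n$ is primitive. So it holds in every seed, and it implies unimodularity.
\end{proof}

\begin{example}
Cluster monomials cannot be replaced by cluster variables in condition (2). In type $A_1\times A_1$, take frozen variables $p,q$ with $x_1x_1'=1+pq$ and $x_2x_2'=p+q$. Every cluster variable is saturated, but the numerator $p+q+p^2q+pq^2$ of $x_1'x_2'$ omits $pq$.
\end{example}

\subsection{Boundary frozen variables}

A matrix is \emph{totally unimodular} if all its minors are $0$ or $\pm1$. Such a matrix is unimodular, since each independent set of its columns has a maximal minor equal to $\pm1$. Deleting rows and repeating columns both preserve total unimodularity. A $\{0,\pm1\}$-matrix with at most one $1$ and at most one $-1$ in each row is totally unimodular, as it is a submatrix of the incidence matrix of a directed graph.

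\begin{cor}\label{cor:bd}
Let $\mca$ come from a polygon or a once-punctured polygon, with frozen variables for any subset of the boundary segments. Then every product of cluster variables is saturated in every seed.
\end{cor}
\begin{proof}
It is enough to find a Dynkin seed whose matrix is totally unimodular when all boundary segments are kept. We identify arcs and boundary segments with the corresponding unit vectors.

In a polygon with vertices $0,\dots,n+2$, put $\alpha_j=(0,j+1)$ and $\zeta_j=(j+1,j+2)$. The fan $\alpha_1,\dots,\alpha_n$ gives a Dynkin seed. Up to a global sign, its columns are
\begin{equation}\label{eq:fan}
b_j=\alpha_{j-1}-\alpha_{j+1}+\zeta_j-\zeta_{j-1}.
\end{equation}
Each row has at most one $1$ and at most one $-1$.

In a once-punctured $n$-gon, take a radius $\rho$ and its notched version $\rho^{\bowtie}$. The region outside the loop around $\rho$ is an $(n+1)$-gon. Triangulate it by the fan $\alpha_1,\dots,\alpha_{n-2}$, with the loop as the side $\alpha_{n-1}$. This gives a Dynkin seed of type $D_n$. Its first $n-2$ columns are given by \eqref{eq:fan}, with $\alpha_{n-1}$ replaced by $\rho+\rho^{\bowtie}$. The columns of $\rho$ and $\rho^{\bowtie}$ both equal $\alpha_{n-2}-\zeta_{n-2}$. After one of these two columns is removed, each row again has at most one $1$ and at most one $-1$.
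\end{proof}

\subsection{No frozen variables}

We number the diagrams $B_n$, $C_n$ and $F_4$ along the path, with $|b_{n,n-1}|=2$ in type $B_n$ and $|b_{n-1,n}|=2$ in type $C_n$.

\begin{cor}\label{cor:nf}
Let $\mca$ have irreducible finite type and no frozen variables. The conditions of Theorem \ref{thm:main} hold if and only if the type is $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, or $B_n$ with $n$ odd.
\end{cor}
\begin{proof}
Let $B$ be the matrix of a Dynkin seed. The bipartite graph joining row $i$ to column $j$ when $b_{ij}\ne0$ consists of two copies of the Dynkin tree. A forest has at most one perfect matching, so the expansion of each minor of $B$ has at most one nonzero term. Hence every submatrix of $B$ with entries in $\{0,\pm1\}$ is totally unimodular. This settles types $A$, $D$ and $E$.

In type $F_4$ we have $\det B=\pm1$, so $B$ is unimodular. In types $C_n$ and $G_2$, some column is $\pm2$ or $\pm3$ times a unit vector. In type $B_n$ with $n$ even, $\det B=\pm2$. So $B$ is not unimodular in these three cases.

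In type $B_n$ with $n$ odd, the odd and even columns are supported on disjoint sets of rows, so we may treat them separately. The odd columns have entries in $\{0,\pm1\}$. The even columns, restricted to rows $1,3,\dots,n-2$, form a triangular matrix with diagonal entries $\pm1$, so they are part of a basis. Thus $B$ is unimodular.
\end{proof}

\section{Newton polytopes for other surfaces}

We use marked surfaces and their cluster algebras as defined in \cite{FST}. As in \cite{MSB}, the boundary may be empty.

\subsection{A counterexample with principal coefficients}

Let $\gamma$ be an arc of a triangulated surface without punctures, in minimal position with respect to the triangulation. Label each crossing point by the arc that is crossed. Between two consecutive crossing points $c$ and $c'$, the arc $\gamma$ passes through a triangle. Put $c<c'$ if the side containing $c'$ follows the side containing $c$ clockwise in this triangle, and $c>c'$ otherwise. These relations generate a poset $P_\gamma$. The snake graph formula of \cite{MSW}, in the form given in \cite[Theorem 5.4]{MSW2}, states that
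\begin{equation}\label{eq:fence}
F_\gamma=\sum_{I}\ \prod_{c\in I}y_{\operatorname{label}(c)},
\end{equation}
where $I$ runs over the order ideals of $P_\gamma$. The opposite sign convention for $\tB$ replaces ideals by their complements. This reflects the support and does not affect saturation.

\begin{theorem}\label{thm:counter}
Let $S$ be a torus with two boundary components, each with one marked point. There are a triangulation and an arc $\gamma$ of $S$ such that $F_\gamma$ is not saturated. With principal coefficients at this triangulation, the cluster variable of $\gamma$ is not saturated.
\end{theorem}
\begin{proof}
Take six triangles whose sides, in clockwise order, are
\[(5,1,2),\quad(7,1,2),\quad(6,3,4),\quad(8,3,4),\quad(\zeta,5,6),\quad(\zeta',7,8).\]
Glue equally numbered sides to form an oriented surface. Following the corners shows that there are two vertices $p$ and $q$. In the same rotational order, the edges at these vertices are
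\[p:\ \zeta,5,1,2,5,6,3,4,6,\zeta,\qquad q:\ \zeta',7,1,2,7,8,3,4,8,\zeta'.\]
The boundary consists of the two loops $\zeta$ and $\zeta'$, and the Euler characteristic is $2-10+6=-2$. So the surface is $S$.

Arc $4$ joins $p$ to $q$. Drag each of its endpoints twice around the corresponding boundary component, so that the dragged ends cross the edges in the order listed above. The result $\gamma$ is the image of arc $4$ under a product of Dehn twists, so it is an arc. It crosses arc $4$ at a central point $o$. From $o$ toward $p$, and from $o$ toward $q$, it crosses
\[6,\ 5,1,2,5,6,3,4,6\qquad\text{and}\qquad 8,\ 7,1,2,7,8,3,4,8,\]
respectively. Consecutive labels differ, and each end of $\gamma$ runs from a side of a triangle to the opposite corner. So $\gamma$ is in minimal position. Thus $P_\gamma$ has $19$ elements, with relations
\[o<a>c_1<c_2<\dots<c_8,\qquad o<a'>c_1'<c_2'<\dots<c_8'.\]
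The labels of $o,a,a'$ are $4,6,8$. The labels of $c_1,\dots,c_8$ are $5,1,2,5,6,3,4,6$, and those of $c_1',\dots,c_8'$ are $7,1,2,7,8,3,4,8$.

The ideals $\{o\}$ and $P_\gamma\setminus\{a,a'\}$ contribute to \eqref{eq:fence} the exponent vectors
\[(0,0,0,1,0,0,0,0)\qquad\text{and}\qquad(2,2,2,3,2,2,2,2).\]
Their midpoint $e=(1,1,1,2,1,1,1,1)$ is a lattice point of $N(F_\gamma)$. The elements labeled $4$ are $o$, $c_7$ and $c_7'$, so an ideal with exponent vector $e$ must contain $c_7$ or $c_7'$. In the first case it contains $c_1$ and $c_4$, both labeled $5$. In the second it contains $c_1'$ and $c_4'$, both labeled $7$. Since $e_5=e_7=1$, no such ideal exists.

With principal coefficients, $\tB$ is injective. So $g+\tB e$ is a lattice point of the Newton polytope of $x^gF_\gamma(\hat y)$ that is not in its support.
\end{proof}

\begin{remark}
The example can be reproduced without the surface. Its quiver has arrows
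\[1\rightrightarrows2,\quad 2\to5\to1,\quad 2\to7\to1,\quad 5\to6,\quad 7\to8,\]
\[3\rightrightarrows4,\quad 4\to6\to3,\quad 4\to8\to3.\]
The variable of $\gamma$ is the last one produced by mutating, in order, at
\[6,4,3,5,2,1,3,6,8,7,2,5,6,4,3.\]
If all initial variables are set to $1$, these mutations give the values
\[2,\ 3,\ 5,\ 6,\ 7,\ 41,\ 17,\ 26,\ 43,\ 440,\ 629,\ 5879,\ 680,\ 4441,\ 370.\]
The last of these agrees with the number $9^2+17^2$ of ideals of $P_\gamma$.
\end{remark}

\subsection{Two conjectures on boundary frozen variables}

In \cite[Section 6.1]{MSB}, missing midpoints are found for an annulus and for two punctured tori. The same obstruction occurs on every surface of infinite type.

\begin{theorem}\label{thm:onlyAD}
Let $\mca$ come from a marked surface $S$, with boundary frozen variables. All cluster variables are saturated in all seeds if and only if $S$ is a polygon or a once-punctured polygon.
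\end{theorem}
\begin{proof}
Corollary \ref{cor:bd} gives one direction. Any other surface has infinitely many arcs \cite[Proposition 2.3]{FST}, so $\mca$ is not of finite type. By \cite[Theorem 1.8]{CA2}, some seed then has $|b_{ij}b_{ji}|\ge4$ with $i,j\le n$.

The matrix of this seed is that of an ideal triangulation. It is a sum of contributions from the triangles that are not self-folded, where the radius of a self-folded triangle is treated as its enclosing loop \cite{FST}. Each triangle contributes $0$ or $\pm1$ to an entry. An arc borders at most two such triangles, and an enclosing loop borders only one. So $i$ and $j$ are both sides of two triangles, which contribute to $b_{ij}$ with the same sign. We may assume $b_{ij}=-2$. In each of the two triangles, the third side contributes opposite entries to columns $i$ and $j$. Hence the only nonzero entries of $b_i+b_j$ are $-2$ in row $i$ and $2$ in row $j$.

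Mutating at $i$ and then at $j$ produces a variable $x^g\big(1+\hat y_j(1+\hat y_i)^2\big)$. Its support contains $g$ and $g+b_i+b_j$, whose midpoint is a lattice point. The columns $b_i$ and $b_j$ are linearly independent, so this midpoint is not in $g+\zz b_i+\zz b_j$. It is therefore not in the support.
\end{proof}

The stronger \cite[Conjecture 6.5]{MSB} predicts that, on a fixed surface, every arc with a large enough snake graph fails to be saturated. This is false for a surface with empty boundary.

\begin{proposition}\label{prop:sphere}
Let $\Sigma$ be the seed given by the tetrahedral triangulation of a sphere with four punctures. There are cluster variables that are saturated in $\Sigma$ and have arbitrarily large snake graphs.
\end{proposition}
\begin{proof}
Name the variables of the three pairs of opposite edges $(a_1,a_1')$, $(a_2,a_2')$ and $(c,c')$. Flipping both edges of a pair gives another tetrahedral triangulation. Flip the first two pairs alternately. The Ptolemy relations are
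\[a_{k+1}a_{k-1}=a'_{k+1}a'_{k-1}=a_ka_k'+cc'.\]
So $t_k=(a_ka_k'/cc')^{1/2}$ satisfies $t_{k+1}t_{k-1}=t_k^2+1$. Also $a_{k+1}/a'_{k+1}=a'_{k-1}/a_{k-1}$, so $a_k/t_k$ is the square root of a Laurent monomial in $\Sigma$. By \cite[Theorem 4.1]{CZ},
\[t_{k+3}=\frac{1}{t_1^{k+1}t_2^{k}}\Bigg(t_2^{2(k+1)}+\sum_{q+r\le k}\binom{k-r}{q}\binom{k+1-q}{r}t_1^{2q}t_2^{2r}\Bigg).\]
As a polynomial in $t_1^2$ and $t_2^2$, the expression in parentheses is supported on exactly the lattice points of the triangle with vertices $(0,0)$, $(k,0)$ and $(0,k+1)$. The variable $a_{k+3}$ is this polynomial times a monomial, whose exponents are integers by the Laurent phenomenon. The exponent vectors of $t_1^2=a_1a_1'/cc'$ and $t_2^2=a_2a_2'/cc'$ form a basis of a primitive sublattice of $\zz^6$. Hence $a_{k+3}$ is saturated. Its number of terms tends to infinity with $k$, and therefore so does the size of its snake graph.
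\end{proof}

We have not determined whether \cite[Conjecture 6.5]{MSB} holds for surfaces with nonempty boundary, nor the smallest rank in which Conjecture \ref{conj:Fei} fails.

\end{document}
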